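\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[3]{\langle #1|#2|#3\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\AF}{\mathbf{AF}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\LD}{\textnormal{\textsc{LogDet}}}

\begin{document}
\title{Model Checking Quantum Automata up to Any Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}
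\maketitle

\begin{abstract}
We consider model checking of a closed quantum system driven by finitely many unitary gates. Atomic propositions compare measurement probabilities with thresholds, and a specification is any formula of CTL$^*$, with $\omega$-regular path conditions allowed. The gates are exact and time is unbounded, but the thresholds are given an arbitrarily small positive tolerance. We prove that this problem is Turing equivalent to deciding whether a matrix of arguments of algebraic numbers is singular. It is therefore decidable in all dimensions under the weak Schanuel conjecture. For one qubit it is decidable unconditionally. With zero tolerance, already the eventual reachability of one strict threshold is undecidable. The algorithm rests on a rigidity theorem: if paths are confined to a compact region, their near-returns to a point are described exactly by a Lie subalgebra.
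\end{abstract}

\section{Introduction}

A verifier of quantum systems has to answer quantitative questions about unbounded executions. Does every schedule of the gates eventually make a given measurement outcome likely? Can a target be reached while the fidelity with a reference state stays above $0.9$? Can this be done infinitely often? For finite classical systems, temporal logic model checking answers all such questions at once. A quantum system usually has infinitely many reachable states, even if it consists of one qubit, and it is not clear how much of the classical theory survives.

Li and Ying \cite{LY14} examined four temporal properties of quantum automata: eventual, global, ultimately forever and infinitely often reachability. They proved that all four are undecidable for boolean combinations of subspaces, and that the last three are decidable in the absence of negation. Yu \cite{Yu19} extended the decidable cases to super-operators; see also \cite{YLYF14}. These results concern propositions that hold with probability $0$ or $1$. Satisfaction with a general probability threshold is defined in \cite{LY14}, but is not pursued there.

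Two kinds of positive results are known for general thresholds. The first allows several gates but places no constraint on intermediate states. Blondel, Jeandel, Koiran and Portier \cite{BJKP05} decide whether some reachable state exceeds a strict threshold, using the fact that the closure of the set of gate products is a compact algebraic group (see also \cite{DJK05}). Wang and Ying \cite{WY18} decide emptiness of quantum B\"uchi automata, where acceptance depends on a limit superior of probabilities. The second kind allows arbitrary linear-time formulas but only one trajectory. Guan, Feng, Turrini and Ying \cite{GFTY24}, following Agrawal et al.\ \cite{AAGT15}, approximately check the orbit of a single super-operator under a periodic stability hypothesis.

Neither method applies when there is a choice of gates and the path must remain in a region, because the admissible products then have no group structure. This happens already for an ``until'' formula, and for a counterexample to eventual reachability. The present paper treats the general case. We allow a tolerance in the thresholds only. In particular we do not add noise to the transitions, as is done in robust verification of hybrid systems \cite{Fra99}. Any fixed noise per step would eventually erase all information about the state of a closed system.

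\subsection{Contributions of the paper}
\begin{itemize}
\item We give an algorithm that checks a quantum automaton against any CTL$^*$ or $\omega$-regular specification, up to any positive tolerance. Its only oracle tests whether a matrix of arguments of algebraic numbers is singular. The oracle can be removed under the weak Schanuel conjecture, and it is not needed for one qubit.

\item We prove that the oracle is necessary. It reduces to eventual reachability for diagonal gates, with a gap between the probabilities $1/4$ and $3/4$. Thus decidability in dimension three and above is conditional, but the Turing degree of the problem is determined unconditionally. We also prove that the tolerance cannot be taken to be zero.

\item The main tool is an unconditional rigidity theorem for paths in an arbitrary compact region (Theorem~\ref{thm:rigid}). Every sufficiently small displacement produced by such a path can be undone, and these displacements form a local Lie group. This takes over the role played by the compact group in \cite{BJKP05}. The Lie algebra varies from point to point, and an induction on its dimension gives finite certificates that no accepting path exists.
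\end{itemize}

\subsection{Organization of the paper}
Sec.~\ref{sec:main} defines the logic and states the results. Sec.~\ref{sec:log} connects model checking with logarithms of algebraic numbers, and Sec.~\ref{sec:undec} treats zero tolerance. The rigidity theorem is proved in Sec.~\ref{sec:rigid} and the algorithm is given in Sec.~\ref{sec:dec}. Sec.~\ref{sec:con} lists open problems. Two auxiliary proofs are in the Appendix.

\section{Basic Definitions and Main Results}\label{sec:main}

\subsection{Quantum Automata}
As in \cite{LY14}, a quantum automaton is a tuple $\A=(\hs,Act,\{U_\alpha\},\hs_{ini})$. Here $\hs=\mathbb C^d$ with $d\ge2$, the set $Act$ of actions is finite and nonempty, each gate $U_\alpha$ is unitary, and $\hs_{ini}\ne0$ is the subspace of initial states. States are unit vectors. A state $\psi_0$ and a word $\alpha_0\alpha_1\cdots\in Act^\omega$ determine the path given by $\psi_{n+1}=U_{\alpha_n}\psi_n$.

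A vector or matrix is \emph{algebraic} if its entries are algebraic numbers. All input matrices, including the projection onto $\hs_{ini}$, are algebraic. We write $P_V$ for the projection onto $V$ and $\|\cdot\|$ for the operator norm.

\subsection{A Temporal Logic with Thresholds}
An atom is a Hermitian matrix $O$ with $\|O\|\le1$, read as the assertion $\braket{\psi}{O}{\psi}>0$. For example, $P_V-\lambda I$ asserts that $V$ is satisfied with probability greater than $\lambda$. Formulas are generated by
$$\varphi::=O\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Ex\B ,$$
where $\B$ is a nondeterministic B\"uchi automaton over $Act$ in which each state $q$ carries a previously constructed formula $\varphi_q$. Following the usual robust semantics (cf.\ \cite{FP09}), we assign to a formula the margin by which it holds.

\begin{defn}
The value $\sem\varphi(\psi)\in[-1,1]$ is defined by
\begin{gather*}
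\sem O(\psi)=\braket{\psi}{O}{\psi},\qquad \sem{\neg\varphi}=-\sem\varphi,\qquad \sem{\varphi\wedge\varphi'}=\min(\sem\varphi,\sem{\varphi'}),\\
\sem{\Ex\B}(\psi)=\sup\ \inf_{n\ge0}\ \sem{\varphi_{q_n}}(\psi_n).
\end{gather*}
The supremum ranges over all $w\in Act^\omega$ and all accepting runs $q_0q_1\cdots$ of $\B$ on $w$, where $\psi_0\psi_1\cdots$ is the path from $\psi$ along $w$. An empty supremum is $-1$. We write $\val(\A,\varphi)$ for the minimum of $\sem\varphi$ over the states in $\hs_{ini}$.
\end{defn}

Gates are isometries, so by induction every $\sem\varphi$ is $2$-Lipschitz. It is also independent of the global phase.

This logic contains CTL$^*$. An LTL formula $\Psi$, whose propositions are formulas as above, is evaluated on a path by reading conjunctions and universal quantifiers as infima, disjunctions and existential quantifiers as suprema, and negation as change of sign. The following lemma is proved in Appendix~A.

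\begin{lem}\label{lem:ltl}
From $\Psi$ one can construct $\B$ such that $\sem{\Ex\B}(\psi)$ is the supremum of the values of $\Psi$ on the paths from $\psi$.
\end{lem}

We denote this formula by $\Ex\Psi$ and put $\mathbf A\Psi=\neg\Ex\neg\Psi$. The four properties of \cite{LY14} take the infimum over all paths of, respectively, $\sup_n$, $\inf_n$, $\liminf_n$ and $\limsup_n$ of $\sem\varphi(\psi_n)$. The first is written $\AF\varphi$.

Values are related to ordinary satisfaction as follows. Let $\varphi$ be a CTL$^*$ formula in negation normal form, and let $-1<s<1$. Write $\varphi^s$ for the boolean property obtained by reading each literal $\pm O$ as $\pm\braket{\psi}{O}{\psi}>s$. A structural induction gives
\begin{equation}\label{eq:sandwich}
\sem\varphi(\psi)>s\ \Longrightarrow\ \psi\models\varphi^s\ \Longrightarrow\ \sem\varphi(\psi)\ge s .
\end{equation}
Consider an approximation of $\val(\A,\varphi)$ with error less than $\varepsilon$. It is positive if $\A$ satisfies $\varphi$ with all thresholds tightened by $\varepsilon$. It is negative if $\A$ violates $\varphi$ even with all thresholds relaxed by $\varepsilon$.

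\subsection{An Illustrative Example}
\begin{exam}{\rm
Start a qutrit in $(\ket0+\ket1+\ket2)/\sqrt3$. Let the two gates be $\diag(1,e^{\mi\theta_1},e^{\mi\theta_2})$ and $\diag(1,e^{-\mi\theta_3},e^{-\mi\theta_4})$, with all $\theta_j$ small and positive. Can the state be kept near the initial state forever?

The accumulated phases perform a walk in the plane with steps $(\theta_1,\theta_2)$ and $-(\theta_3,\theta_4)$. If $\theta_1\theta_4=\theta_2\theta_3$, the walk stays on a line, and we succeed by always stepping towards the origin. When $\theta_1/\theta_3$ is irrational, no ultimately periodic word succeeds. If $\theta_1\theta_4\ne\theta_2\theta_3$, then every walk drifts away, however small the difference is.

So a search for periodic witnesses is incomplete. Moreover, the value is discontinuous in the gates, and cannot be computed from numerical approximations of them.}
\end{exam}

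\subsection{Main Theorems}
\begin{prob}\label{prob:mc}
Given $\A$, $\varphi$ and a rational $\varepsilon>0$, compute a rational number at distance less than $\varepsilon$ from $\val(\A,\varphi)$.
\end{prob}

Call $\theta\in\mathbb R$ an \emph{angle} if $e^{\mi\theta}$ is algebraic. It is represented by $e^{\mi\theta}$ and a rational number within distance $1$ of $\theta$. The angles form a $\mathbb Q$-vector space containing $\pi$.

\begin{prob}[\LD]
Given a square matrix of angles, decide whether its determinant is zero.
\end{prob}

The \emph{weak Schanuel conjecture} states that logarithms of algebraic numbers which are linearly independent over $\mathbb Q$ are algebraically independent \cite{Wal00}.

\begin{thm}[Decidability]\label{thm:main}\leavevmode
\begin{enumerate}
\item Problem~\ref{prob:mc} is solvable with an oracle for \LD.
\item For $d=2$ it is solvable without an oracle.
\item There is an algorithm for Problem~\ref{prob:mc} that uses no oracle, never gives a wrong answer, and terminates on all inputs if the weak Schanuel conjecture holds.
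\end{enumerate}
\end{thm}

\begin{thm}[Converse]\label{thm:hard}
\LD\ is Turing reducible to the following promise problem. Given $\A$ with diagonal gates and $\dim\hs_{ini}=1$, and $V=\hs_{ini}^\perp$, distinguish $\val(\A,\AF P_V)\le1/4$ from $\val(\A,\AF P_V)\ge3/4$. For $2\times2$ matrices the reduction uses only $d=3$.
\end{thm}

Hence Problem~\ref{prob:mc} and \LD\ are Turing equivalent. The last theorem contrasts with the decidability of strict thresholds in \cite{BJKP05}.

\begin{thm}[Zero tolerance]\label{thm:undec}
It is undecidable whether every path of a given $\A$ reaches a state $\psi$ with $\braket{\psi}{O}{\psi}>0$, for a given atom $O$. It is also undecidable whether $\val(\A,\AF O)>0$.
\end{thm}

\section{Relating Model Checking to Logarithms of Algebraic Numbers}\label{sec:log}

\subsection{Computing with Angles}
We know of no unconditional algorithm for \LD, even for $2\times2$ matrices. In that case the four exponentials conjecture predicts that a singular matrix has $\mathbb Q$-dependent rows or columns \cite{Wal00}. The conditional algorithm is standard.

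\begin{lem}\label{lem:wsc}
There is a procedure for \LD\ that never errs, and that always terminates under the weak Schanuel conjecture.
\end{lem}
\textit{Proof:} An integer relation $\sum n_j\theta_j=0$ among the entries can be tested exactly: check that $\prod e^{\mi n_j\theta_j}=1$, and then identify the resulting multiple of $2\pi$ numerically. Enumerate these relations. Answer ``zero'' when the determinant polynomial vanishes identically on the subspace defined by the relations found so far. In parallel, answer ``nonzero'' when numerical approximation proves it. Under the conjecture, a rational polynomial that vanishes at $(\theta_j)$ vanishes on the smallest rational subspace containing this point. So one of the two searches ends. $\Box$

\medskip
For a unitary $u$, let $\log u$ be the logarithm with eigenvalues in $\mi(-\pi,\pi]$. Our algorithm uses the oracle only through the next lemma, which is proved in Appendix~B.

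\begin{lem}\label{lem:rank}
With an oracle for \LD, one can compute the dimension of the real span of finitely many matrices of the forms $\log u$ and $[\log u,\log u']$, where $u,u'\in SU(d)$ are algebraic. For $d=2$ no oracle is needed.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:hard}}
Let $\theta_1,\dots,\theta_n\in\mathbb R^n$ be the columns of a matrix of angles. Choose an integer $k\ge1$ and then a rational $0<\gamma\le1/(2n)$ such that
$$\Big(\frac{n-1/2}{n+1}\Big)^{2k}\le\frac14,\qquad\cos^{2k}(n\gamma)\ge\frac34 .$$
For $n=2$ take $k=1$. After dividing the matrix by a positive integer, we may assume that its entries have absolute value at most $\gamma$. The matrix is singular if and only if, for some $s\in\{\pm1\}^n$, the origin lies in the convex hull of $s_1\theta_1,\dots,s_n\theta_n$. We test each $s$ with one query, using the convex hull criterion for bounded schedules familiar from multi-mode systems \cite{ATW12}.

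The automaton acts on $(\mathbb C^{n+1})^{\otimes k}$, starts in the uniform superposition, and has the gates
$$U_a=\diag(1,e^{\mi s_a\theta_{a,1}},\dots,e^{\mi s_a\theta_{a,n}})^{\otimes k}\qquad(1\le a\le n).$$
Suppose that each letter $a$ has been used $m_a$ times, and put $\phi=\sum_am_as_a\theta_a\in\mathbb R^n$. Then $V$ is satisfied with probability $1-F$, where
$$F=\Big|\frac{1+e^{\mi\phi_1}+\dots+e^{\mi\phi_n}}{n+1}\Big|^{2k}.$$

Suppose that $\sum p_as_a\theta_a=0$ for a probability vector $p$. Play in rounds, so that $m_a=\lfloor tp_a\rfloor$ after round $t$. Throughout round $t+1$ we have $|m_a-tp_a|\le1$. Hence $\|\phi\|_\infty\le n\gamma$ and $F\ge3/4$ along the whole path, and the value is at most $1/4$.

Otherwise some linear functional is positive on every $s_a\theta_a$, so $\phi$ is unbounded on every path. Its coordinates move by at most $\gamma$ per step, so some $\phi_b$ comes within $\gamma$ of $\pm\pi$. At that moment $|1+e^{\mi\phi_b}|\le1/2$, and thus $F\le1/4$. The value is at least $3/4$. $\Box$

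\section{Undecidability at Zero Tolerance}\label{sec:undec}

We prove Theorem~\ref{thm:undec} by a reduction from the halting problem for a 2-counter machine $\M$ with counters $a,b$, both initially zero \cite{Min67}. A path violating the property satisfies only non-strict inequalities, so the test ``counter $\ne0$'' must be expressed by such an inequality. We compare the counter with a register that runs through successive best approximations of a rotation. Best approximations were used to define arithmetic, in a different setting, by Hieronymi \cite{Hie10}.

\subsection{A Program with Non-strict Assertions}
Let $\zeta=(3+4\mi)/5$ and $c(n)=\mathrm{Re}\,\zeta^n$. Since $\zeta$ is not a root of unity, $c(n)<1$ for $n\ne0$, and $\limsup_nc(n)=1$. Add two registers $y,z$, both initially $1$. The program repeats the following round.
\begin{enumerate}
\item Any number of times: assert $c(y)\le c(z)$, then increment $y$.
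\item Any number of times: assert $c(z)\le c(y)$, then increment $z$.
\item Execute one instruction of $\M$. At a test of a counter $x$, choose a branch. The zero branch asserts $c(x)\ge1$, and the other branch asserts $c(x)\le c(z)$ before decrementing. The halting instruction asserts $-1\ge0$.
\end{enumerate}

\begin{lem}\label{lem:program}
The program has an infinite execution satisfying all assertions if and only if $\M$ does not halt.
\end{lem}
\textit{Proof:} In such an execution $y,z\ge1$, so $c(y),c(z)<1$. Hence neither inner loop runs forever, and every test takes the correct branch. Infinitely many instructions are simulated, and none is the halting instruction.

Conversely, call $n\ge1$ a record if $c(n')\le c(n)$ for all $1\le n'\le n$. Run each inner loop for as long as its assertion is true. Suppose that a round begins with $y\le z$ and $z$ a record, as the first round does. The first loop makes $y$ a record greater than $z$. The second makes $z$ a record greater than $y$. So at step 3 of round $t$, the register $z$ is a record greater than $t$, while $a,b\le t$. The assertion of the correct branch is therefore true. $\Box$

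\subsection{Construction of the Automaton}
Write the program as a finite graph. Each edge adds a fixed vector to the four registers. Each vertex $l$ asserts $f_l\ge0$, where $f_l$ is a rational affine function of $c(a),c(b),c(y),c(z)$, possibly constant.

Encode a register value $n$ by the qubit $(\ket0+\zeta^n\ket1)/\sqrt2$. An increment is the gate $\diag(1,\zeta)$, and $c(n)$ is the expectation of the Pauli matrix $\sigma_x$. So $f_l$ is the expectation of a Hermitian matrix $O_l$ on four qubits.

For the control we use the device of \cite{LY14}. Take a register with basis vectors $\ket l$ and $\ket{\hat l}$ for each vertex $l$. The gate of an edge $l\to l'$ updates the qubits, and permutes this basis so that $\ket l\mapsto\ket{l'}$ and $\ket j\mapsto\ket{\hat\jmath}$ for all vertices $j\ne l$. The initial subspace is spanned by the code of the initial configuration. Let $O$ be block diagonal, equal to $-O_l$ on the block $l$ and to $I$ on each block $\hat l$, and rescale it to have norm at most $1$.

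A path on which the expectation of $O$ is never positive is exactly an infinite execution satisfying all assertions. By Lemma~\ref{lem:program}, every path reaches a positive expectation if and only if $\M$ halts. In that case K\"onig's lemma bounds the time needed, so $\val(\A,\AF O)>0$. In the other case the value is at most $0$. $\Box$

\section{Rigidity of Near-Returns}\label{sec:rigid}

\subsection{Paths in a Compact Region}
Let $G=SU(d)$, with Lie algebra $\mathfrak g$. Put $|u|=\|\log u\|$. This is the geodesic distance from $1$ to $u$ in $U(d)$ for the operator norm. It is invariant under inversion and conjugation, and $|uv|\le|u|+|v|$. Fix $\kappa=1/(4d)$. If $|u|\le\kappa$, then $\log u\in\mathfrak g$. For a real Lie subalgebra $\h\subseteq\mathfrak g$, put
$$[\h]=\{e^Y: Y\in\h,\ \|Y\|\le\kappa\}.$$
This set is compact and closed under inversion. The Baker--Campbell--Hausdorff formula gives
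\begin{equation}\label{eq:bch}
u,v\in[\h]\ \text{ and }\ |uv|\le\kappa\ \Longrightarrow\ uv\in[\h].
\end{equation}
The subgroup generated by $[\h]$ need not be closed.

A \emph{system} is a finite directed multigraph with vertex set $Q$, in which each edge $e$ has an algebraic label $g_e\in G$. Its space of configurations is $X=Q\times G$. An edge $e$ from $p$ to $q$ gives the \emph{steps} $(p,g)\to(q,g_eg)$, and a \emph{path} is a sequence of configurations joined by steps.

For $x=(q,g)$ write $vx=(q,vg)$ and $xv=(q,gv)$. Define a distance by $\rho(x,vx)=|v|$, with distance $\infty$ between different vertices. Then also $\rho(x,xv)=|v|$. We use constantly that a \emph{right translate} $x_0u,x_1u,\dots$ of a path is again a path, and that all of its points have moved by the same distance $|u|$.

Below, $K\subseteq X$ is compact and $K^\varepsilon=\{x:\rho(x,K)\le\varepsilon\}$. Note that $(K^\varepsilon)^\delta\subseteq K^{\varepsilon+\delta}$, and that every neighbourhood of $K^\varepsilon$ contains $K^{\varepsilon+\delta}$ for some $\delta>0$.

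\begin{defn}
We write $x\preceq_Ky$ if, for all neighbourhoods $\Omega$ of $K$ and $\Omega'$ of $y$, some finite path inside $\Omega$ starts at $x$ and ends in $\Omega'$. We write $x\prec_Ky$ if these paths can be chosen with at least one step.
\end{defn}

This is a constrained form of Easton's strong chain relation \cite{Eas78}. It is monotone in $K$.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $x\preceq_Ky$, then $xu\preceq_{K^{|u|}}yu$.
\item If $x\preceq_Ky\preceq_Kz$, then $x\preceq_Kz$. If one of the two hypotheses holds with $\prec_K$, so does the conclusion.
\item If $x_n\preceq_{K^{\varepsilon_n}}y_n$ and $(x_n,y_n,\varepsilon_n)\to(x,y,\varepsilon)$, then $x\preceq_{K^\varepsilon}y$. The same holds for $\prec$.
\end{enumerate}
\end{lem}
\textit{Proof:} For 1), translate the paths by $u$. For 2), take a path in $K^\delta$ from $x$ to $yu$ with $|u|\le\delta$, and a path in $K^\delta$ from $y$ to within $\delta$ of $z$. Append the translate of the second by $u$ to the first. The result lies in $K^{2\delta}$ and ends within $2\delta$ of $z$. For 3), take a path in $K^{\varepsilon_n+1/n}$ from $x_n$ to within $1/n$ of $y_n$, and translate it to start at $x$. This moves it by $\rho(x_n,x)$, which tends to $0$. $\Box$

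\subsection{The Lie Algebra at a Point}
Fix $x\in K$, and put $D_\varepsilon=\{v\in G:x\preceq_{K^\varepsilon}vx\}$. Define
$$\h_K(x)=\{Y\in\mathfrak g:\ e^{\tau Y}\in D_{\|\tau Y\|}\text{ for all }\tau\in\mathbb R\}.$$
This set grows with $K$. If $y$ has the same vertex as $x$ and $v\in D_\varepsilon$, then $y\preceq_{K^{\varepsilon+\rho(x,y)}}vy$ by Lemma~\ref{lem:basic}(1). In particular,
\begin{equation}\label{eq:realize}
y\preceq_{K^{\rho(x,y)+\|Y\|}}e^Yy\qquad\text{for all }Y\in\h_K(x).
\end{equation}
Transitivity now shows that $v,w\in D_\varepsilon$ implies $wv\in D_{\varepsilon+|v|}$ and $v^k\in D_{\varepsilon+k|v|}$ for all $k\ge0$.

Call a sequence $(v_n)$ \emph{null} if $v_n\to1$ and $v_n\in D_{\varepsilon_n}$ for some $\varepsilon_n\to0$. A termwise product of null sequences is null. The estimate for powers and Lemma~\ref{lem:basic}(3) give
\begin{equation}\label{eq:limit}
(v_n)\text{ null},\quad k_n\in\mathbb N,\quad k_n\log v_n\to Y\quad\Longrightarrow\quad e^Y\in D_{\|Y\|}.
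\end{equation}

\begin{lem}
$\h_K(x)$ is a Lie subalgebra of $\mathfrak g$.
\end{lem}
\textit{Proof:} It contains $0$ and is closed under real multiples. Let $Y,Z\in\h_K(x)$. Apply (\ref{eq:limit}) to $e^{Y/n}e^{Z/n}$ with $k_n=n$, and to $e^{Y/n}e^{Z/n}e^{-Y/n}e^{-Z/n}$ with $k_n=n^2$. We get $e^W\in D_{\|W\|}$ for $W=Y+Z$ and for $W=[Y,Z]$. Rescaling $Y$ and $Z$ gives the same for all real multiples of these two elements. $\Box$

\subsection{The Rigidity Theorem}
\begin{thm}\label{thm:rigid}
Let $K$ be compact, $x\in K$ and $\h=\h_K(x)$. There is $\delta\in(0,\kappa]$ such that
$$\rho(x,y)\le\delta,\quad|v|\le\delta,\quad y\preceq_{K^\delta}vy\quad\Longrightarrow\quad v\in[\h].$$
\end{thm}

The first step below is the classical proof of the closed subgroup theorem. An extension of that theorem to pseudogroups of isometries is due to Salem \cite{Sal88}. In both settings every move has an inverse. Our paths are directed, and we must also exclude small displacements that cannot be undone. This is the purpose of the other two steps.

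\medskip
\textit{Proof:} It suffices to prove that every null sequence eventually lies in $[\h]$. Indeed, a counterexample for $\delta=1/n$ gives $v_n\in D_{2/n}\setminus[\h]$ with $|v_n|\le1/n$.

\emph{Step 1: reversible displacements.} Suppose that $(v_n)$ and $(v_n^{-1})$ are both null and that no $v_n$ lies in $[\h]$. Let $\mathfrak m$ be a linear complement of $\h$ in $\mathfrak g$. By the inverse function theorem, for large $n$ we have $v_n=e^{W_n}e^{Y_n}$ with $0\ne W_n\in\mathfrak m$, $Y_n\in\h$ and $W_n,Y_n\to0$. The sequences $e^{W_n}=v_ne^{-Y_n}$ and $e^{-W_n}=e^{Y_n}v_n^{-1}$ are null. Pass to a subsequence along which $W_n/\|W_n\|\to W\in\mathfrak m$. For $\tau>0$, (\ref{eq:limit}) with $k_n=\lfloor\tau/\|W_n\|\rfloor$ gives $e^{\pm\tau W}\in D_\tau$. Hence $W\in\h$, which is impossible because $\|W\|=1$. Consequently there is $\beta\in(0,\kappa]$ such that
\begin{equation}\label{eq:two}
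v,v^{-1}\in D_\beta\ \text{ and }\ |v|\le\beta\ \Longrightarrow\ v\in[\h].
\end{equation}

\emph{Step 2: the class of $x$.} Write $x=(q,g)$, and put
$$\mathfrak k=g^{-1}\h g,\qquad C=\{z:x\preceq_Kz\preceq_Kx\}.$$
We claim that
\begin{equation}\label{eq:class}
z,zb\in C\ \text{ and }\ |b|\le\beta\ \Longrightarrow\ b\in[\mathfrak k].
\end{equation}
Translating $z\preceq_Kx$ gives $zb\preceq_{K^\beta}xb$. Since $x\preceq_Kzb$, we get $x\preceq_{K^\beta}xb$. Exchanging $z$ and $zb$ gives $x\preceq_{K^\beta}xb^{-1}$. As $xb=(gbg^{-1})x$, the claim follows from (\ref{eq:two}).

\emph{Step 3: arbitrary displacements.} Suppose that $(v_n)$ is null and that no $v_n$ lies in $[\h]$. Since $[\h]$ is closed, we may perturb $v_n$ and assume that there is an actual path $P_n$ from $x$ to $v_nx$ inside $K^{\varepsilon_n}$, where $\varepsilon_n\to0$.

For large $n$, every step of $P_n$ has the form $za\to z'a$ with $z,z'\in C$ and $|a|\le\beta/2$. To see this, suppose that infinitely many $P_n$ contain a step $p_n\to p_n'$ not of this form. Along a subsequence these steps use the same edge, and $p_n$ and $p_n'$ converge to points $z$ and $z'$. Lemma~\ref{lem:basic}(3), applied to the initial and final parts of $P_n$, shows that $z,z'\in C$. Write $p_n=za_n$. Then $a_n\to1$, and $p_n'=z'a_n$ because the edge is fixed. This is a contradiction.

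Fix a large $n$ with $|v_n|\le\beta/2$, and write the steps of $P_n$ as $z_ia_i\to z_i'a_i$ for $1\le i\le m$. Put
$$z_0'=z_{m+1}=x,\qquad a_0=1,\qquad a_{m+1}=g^{-1}v_ng.$$
Then $z_{i-1}'a_{i-1}=z_ia_i$ for $1\le i\le m+1$. By (\ref{eq:class}), each $a_ia_{i-1}^{-1}$ lies in $[\mathfrak k]$. All the $a_i$ satisfy $|a_i|\le\kappa$, so (\ref{eq:bch}) gives $a_i\in[\mathfrak k]$ by induction on $i$, whatever the length of the path. For $i=m+1$ this says that $v_n\in[\h]$, a contradiction. $\Box$

\begin{cor}\label{cor:rigid}
Let $K,x,\h,\delta$ be as in Theorem~\ref{thm:rigid}.
\begin{enumerate}
\item Let $v\in[\h]$ with $|v|<\delta$, and let $\Omega$ be a neighbourhood of $K^{|v|}$. There are algebraic $u\in[\h]$, arbitrarily close to $v$, for which some path in $\Omega$ leads from $x$ to $ux$. If $x\prec_Kx$, the path can be chosen with at least one step.
\item If $y\in K^{\delta/2}$ and $\rho(x,y)\le\delta$, then $\h_{K^{\delta/2}}(y)\subseteq\h$.
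\end{enumerate}
\end{cor}
\textit{Proof:} 1) Since $v\in D_{|v|}$, there are paths in $\Omega\cap K^\delta$ from $x$ to $ux$ with $u$ arbitrarily close to $v$. Such a $u$ is a product of labels, and lies in $[\h]$ by the theorem. The last assertion follows from Lemma~\ref{lem:basic}(2).

2) If $Y\in\h_{K^{\delta/2}}(y)$ and $\|Y\|\le\delta/2$, then $y\preceq_{K^\delta}e^Yy$. The theorem gives $Y\in\h$. $\Box$

\section{Decidable Results}\label{sec:dec}

Equip the system with an initial vertex $q_0$ and a set of accepting vertices, and put $x_{in}=(q_0,1)$. A configuration is accepting if its vertex is. A \emph{run} is an infinite path from $x_{in}$ with infinitely many accepting configurations. We say that $K$ \emph{has a lasso} if $x_{in}\preceq_Kx\prec_Kx$ for some accepting $x$. If $K$ contains a run, then it has a lasso: take a convergent subsequence of the accepting configurations and apply Lemma~\ref{lem:basic}(3).

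We construct finite certificates for the existence of a run and for its absence. The algorithm searches for both. In this section computability is relative to the rank computations of Lemma~\ref{lem:rank}.

\subsection{Effective Sets and Subalgebras}
A subset of a finite product of copies of $X$ and $G$ is \emph{effectively open} if it is the union of an enumerable family of open balls with algebraic centres and rational radii. Its complement is \emph{effectively closed}. We use two standard facts of computable analysis \cite{Wei00}. A strict inequality between computable functions defines an effectively open set. In these compact spaces, the inclusion of an effectively closed set in an effectively open set is semi-decidable, by searching for a finite cover.

A \emph{presentation} of a subalgebra $\h$ is a list of algebraic $u_i\in G$ with $|u_i|<\kappa$ whose logarithms form a basis of $\h$. Every $\h_K(x)$ has a presentation, by Corollary~\ref{cor:rigid}(1). By Lemma~\ref{lem:rank} we can:
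\begin{itemize}
\item enumerate all presentations;
\item enumerate the algebraic $u\in[\h]$ with $|u|<\kappa$, for a presented $\h$;
\item decide whether $B\h'B^{-1}\subseteq\h$, for presented $\h,\h'$ and algebraic $B\in G$, because $B(\log u)B^{-1}=\log(BuB^{-1})$.
\end{itemize}
Also, $[\h]$ is effectively closed, since the distance to $\h$ can be computed from a basis.

\subsection{Certificates for the Existence of a Run}
\begin{prop}\label{prop:pos}
If $K$ has a lasso, then every neighbourhood of $K$ contains a run. Moreover, there is a procedure which, given an effectively open $\Omega\subseteq X$, halts only if $\Omega$ contains a run, and halts whenever some compact subset of $\Omega$ has a lasso.
\end{prop}
\textit{Proof:} A certificate for an open set $\Omega$ consists of:
\begin{itemize}
\item a presented subalgebra $\h$ and a rational $r\in(0,\kappa)$;
\item a path in $\Omega$ from $x_{in}$ to an accepting configuration $y$;
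\item finitely many nonempty closed walks $w_i$ at the vertex of $y$, whose label products $u_i$ satisfy $u_i\in[\h]$ and $|u_i|<\kappa$.
\end{itemize}
We require that for each $v\in[\h]$ with $|v|\le r$ there is an $i$ such that $|u_iv|<r$ and the path along $w_i$ from $vy$ stays in $\Omega$. For effectively open $\Omega$, all these conditions are semi-decidable.

A certificate gives a run. First go to $y$, and set $v=1$. From $vy$, follow a suitable $w_i$ to $u_ivy$. By (\ref{eq:bch}), $u_iv\in[\h]$, so this can be repeated forever.

Now let $x_{in}\preceq_Kx\prec_Kx$, with $x$ accepting and $K\subseteq\Omega$. Take $\h$ and $\delta$ from Theorem~\ref{thm:rigid}, and a rational $r\in(0,\delta)$ with $K^{4r}\subseteq\Omega$. Choose a path in $\Omega$ from $x_{in}$ to some $y$ with $\rho(x,y)\le r$. Let $v\in[\h]$ with $|v|\le r$. Corollary~\ref{cor:rigid}(1), applied to $v^{-1}$, gives a nonempty path in $K^{2r}$ from $x$ to $ux$, where $u\in[\h]$, $|u|<\kappa$ and $|uv|<r$. Its translate starting at $vy$ lies in $K^{4r}$. The two requirements on this walk are open conditions on $v$. By compactness, finitely many walks serve for all $v$. $\Box$

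\subsection{Certificates for the Absence of a Run}
A bounded search cannot prove that an accepting vertex is unreachable. We therefore replace long near-returns by single jumps along subalgebras, in such a way that every path is compressed to bounded length with exactly the same endpoints.

A \emph{chart} is a pair $(N,\h)$, where $\h$ is a presented subalgebra and $N\subseteq X$ is an open ball with algebraic centre and rational radius at most $\kappa/4$. Its \emph{width} is twice the radius, and $\overline N$ denotes the corresponding closed ball. An \emph{atlas} of $K$ is an ordered list of charts $(N_1,\h_1),\dots,(N_k,\h_k)$ whose balls cover $K$. Put
$$K_j=K\setminus(N_1\cup\dots\cup N_{j-1}),$$
so that $K_1=K$ and $K_{k+1}=\emptyset$.

A \emph{jump of index $j$} is a pair $(y,vy)$ of points of $\overline N_j$ with $v\in[\h_j]$. A \emph{chain} is a finite sequence of configurations joined by links, each of which is a step or a jump. Its \emph{type} is the list of the edges and indices of its links. The chains of a given type inside $K_j$ form a compact set, which is effectively closed if $K$ is. A \emph{$j$-loop} is a chain in $K_j$ that has both endpoints in $\overline N_j$ and uses only jumps of index greater than $j$.

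We want to verify that the endpoints of every $j$-loop form a jump of index $j$. This is an exact condition on a continuum of chains. The next definition reduces it to exact tests on algebraic matrices.

Fix the type of a $j$-loop, with jump indices $i_1,\dots,i_s$. If the jumps multiply by $v_1,\dots,v_s$, then the whole chain multiplies by
$$\Phi(v)=A_sv_sA_{s-1}\cdots A_1v_1A_0,$$
where the $A_a$ are products of labels determined by the type.

\begin{defn}
A \emph{sample} for this type is a tuple of algebraic $b_a\in[\h_{i_a}]$, with $|b_a|<\kappa$ and $|\Phi(b)|<\kappa$, such that
$$\Phi(b)\in[\h_j]\qquad\text{and}\qquad B_a\h_{i_a}B_a^{-1}\subseteq\h_j\quad(1\le a\le s).$$
Here $B_a$ is the product of the factors to the left of $b_a$ in $\Phi(b)$. A $j$-loop is \emph{certified} if some sample for its type satisfies
$$|\Phi(b)|+\sum_a|v_ab_a^{-1}|<\kappa .$$
\end{defn}

Samples can be enumerated, so being certified is an effectively open condition. A certified $j$-loop has $\Phi(v)\in[\h_j]$. Indeed,
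$$\Phi(v)=c_s\cdots c_1\Phi(b),\qquad\text{where }c_a=B_av_ab_a^{-1}B_a^{-1}.$$
By (\ref{eq:bch}), $v_ab_a^{-1}\in[\h_{i_a}]$, so $c_a\in[\h_j]$. All partial products have size less than $\kappa$, and (\ref{eq:bch}) applies again.

Call an atlas with $k$ charts \emph{valid} if, for each $j$, every $j$-loop with at most $3\cdot2^k$ links is certified. For effectively closed $K$, it is semi-decidable whether a list of charts is a valid atlas of $K$. The proof of the next lemma follows Kleene's elimination of states.

\begin{lem}\label{lem:compress}
For a valid atlas, every finite path in $K$ has the same endpoints as a chain in $K$ with at most $3\cdot2^k-3$ links.
\end{lem}
\textit{Proof:} Put $\ell_j=3(2^{k+1-j}-1)$, so that $\ell_j=2\ell_{j+1}+3$. We show by downward induction on $j$ that every path in $K_j$ has the same endpoints as a chain in $K_j$ with at most $\ell_j$ links and with all jump indices at least $j$. For $j=k+1$ there are no paths.

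A path in $K_j$ that avoids $N_j$ lies in $K_{j+1}$, and induction applies. Otherwise consider two successive visits to $N_j$. The part strictly between them, if there is one, lies in $K_{j+1}$. Compressing it gives a $j$-loop with at most $\ell_{j+1}+2$ links. This loop is certified, so the two visits differ by an element of $[\h_j]$.

Any two points of $N_j$ are within distance $\kappa$. So by (\ref{eq:bch}) the first and last visits form a jump of index $j$. Compress the parts strictly before and after them by induction. With the jump and two connecting steps, this uses at most $2\ell_{j+1}+3$ links. $\Box$

\subsection{Existence of Valid Atlases}
Covering $K$ by neighbourhoods from Theorem~\ref{thm:rigid} is not enough. A jump in one chart may need more room around $K$ than the theorem allows for another chart, and shrinking the charts creates new centres with their own constants. We avoid this circularity by treating the largest subalgebras first. They do not grow when $K$ is slightly enlarged.

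Call a chart $(N,\h)$ of width $w$ \emph{$\eta$-fine for $K$} if:
\begin{itemize}
\item $w\le\eta$, and $\h\subseteq\h_K(z)$ for some $z\in N\cap K$;
\item every $v\in[\h]$ with $|v|\le w$ is a limit of algebraic elements of $[\h]$.
\end{itemize}
For such a chart, (\ref{eq:realize}) gives
\begin{equation}\label{eq:fine}
\rho(y,\overline N)\le\eta,\quad v\in[\h],\quad|v|\le2\eta\quad\Longrightarrow\quad y\preceq_{K^{4\eta}}vy .
\end{equation}

\begin{lem}\label{lem:atlas}
For every compact $K$ and every $\eta>0$, there is an atlas of $K$ whose charts are $\eta$-fine for $K$ and in which all $j$-loops, of any length, are certified for all $j$.
\end{lem}
\textit{Proof:} Let $R(K)=\max_{x\in K}\dim\h_K(x)$, with $R(\emptyset)=-1$. We use induction on $R(K)$. The empty set has the empty atlas.

\emph{The first charts.} Let $K\ne\emptyset$. By Corollary~\ref{cor:rigid}(2), the set
$$Z=\{z\in K:\dim\h_K(z)=R(K)\}$$
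is closed. Cover $K$ by finitely many balls with centres $x\in K$ and radii $\delta_x/2$, where $\delta_x$ comes from Theorem~\ref{thm:rigid}. Decrease $\eta$ so that $4\eta$ is at most each of these radii, and put $L=K^{4\eta}$. The same corollary gives $R(L)=R(K)$. Hence
$$\h_L(z)=\h_K(z)\qquad\text{for all }z\in Z .$$

For each $z\in Z$, apply Theorem~\ref{thm:rigid} to $L$ and $z$, obtaining a constant $\delta'_z$. Choose a chart $(N,\h_K(z))$ with $z\in N$ and of width less than $\min(\delta'_z,\eta)$. It is $\eta$-fine for $K$, by Corollary~\ref{cor:rigid}(1) applied to $L$. Finitely many of these balls cover $Z$. Call them $N_1,\dots,N_p$, and call the corresponding points $z_1,\dots,z_p$.

\emph{The remaining charts.} The compact set $K'=K\setminus(N_1\cup\dots\cup N_p)$ avoids $Z$, so $R(K')<R(K)$. Append the atlas that the induction hypothesis gives for $K'$ and $\eta$. By monotonicity its charts are also $\eta$-fine for $K$. For $j>p$, every $j$-loop is a loop of the atlas of $K'$, and is therefore certified.

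\emph{Certification for $j\le p$.} Take a $j$-loop from $y$ to $\Phi(v)y$. Both $\rho(z_j,y)$ and $|\Phi(v)|$ are less than $\delta'_{z_j}$. Keep $y$ and the edges fixed, and replace each $v_a$ by some $v_a'\in[\h_{i_a}]$. If $v'$ is close enough to $v$, then every configuration moves by at most $\eta$, each $|v_a'|$ is at most $2\eta$, and $|\Phi(v')|<\delta'_{z_j}$. The new steps lie in $L$, and (\ref{eq:fine}) applies to the new jumps. So $y\preceq_L\Phi(v')y$, and Theorem~\ref{thm:rigid} yields
\begin{equation}\label{eq:near}
\Phi(v')\in[\h_j]\qquad\text{for all }v'\in\textstyle\prod_a[\h_{i_a}]\text{ near }v .
\end{equation}

By fineness we can choose an algebraic tuple $b$ in this relatively open neighbourhood, as close to $v$ as we wish. Then $\Phi(b)\in[\h_j]$. Let $Y\in\h_{i_a}$, and replace $b_a$ by $e^{\tau Y}b_a$. For all small $\tau$, (\ref{eq:near}) gives
$$B_ae^{\tau Y}B_a^{-1}\,\Phi(b)\in[\h_j].$$
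By (\ref{eq:bch}), $B_ae^{\tau Y}B_a^{-1}\in[\h_j]$, and thus $B_aYB_a^{-1}\in\h_j$. Finally, $|\Phi(v)|$ and all $|v_a|$ are at most $\kappa/2$. So if $b$ is close enough to $v$, it is a sample that certifies the loop. $\Box$

\begin{prop}\label{prop:neg}
There is a procedure which, given an effectively closed $K\subseteq X$, halts only if $K$ contains no run, and halts whenever some neighbourhood of $K$ contains no run.
\end{prop}
\textit{Proof:} Given an atlas with $k$ charts, call two chains in $K$ a \emph{bad pair} if each has at most $3\cdot2^k$ links, the first leads from $x_{in}$ to an accepting configuration $x$, and the second leads from $x$ to $x$ and begins with a step. There are finitely many pairs of types, and for each of them the bad pairs form an effectively closed set. So the absence of bad pairs is semi-decidable. The procedure searches for a valid atlas without a bad pair.

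Suppose that $K$ contains a run and that the atlas is valid. Choose accepting configurations $x_{n_1},x_{n_2},\dots$ of the run, with $n_1<n_2<\cdots$, that converge to a point $x$. By Lemma~\ref{lem:compress}, there are chains of the allowed length from $x_{in}$ to $x_{n_i}$ and from $x_{n_i}$ to $x_{n_{i+1}}$, the latter beginning with a step. Along a subsequence these chains have fixed types and converge. Their limit is a bad pair, so the procedure does not halt.

Suppose instead that $K^{5\eta}$ contains no run, for some $\eta>0$. Take the atlas of Lemma~\ref{lem:atlas}, which is valid. By (\ref{eq:fine}), a bad pair would give a lasso of $K^{4\eta}$. By Proposition~\ref{prop:pos} there would then be a run in $K^{5\eta}$. So there is no bad pair, and the procedure halts. $\Box$

\subsection{Proof of Theorem~\ref{thm:main}}
Multiply each gate by an algebraic phase so that it lies in $SU(d)$. This changes no value. We show by induction on $\varphi$ that $\sem\varphi$ is a computable function on the unit sphere, uniformly in the input. Only the case $\varphi=\Ex\B$ needs an argument. Since values are $2$-Lipschitz, it suffices to compute $t=\sem{\Ex\B}(\psi)$ for algebraic states $\psi$. Taking a maximum over the initial states of $\B$, we may assume that there is only one.

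Regard $\B$ as a system, giving the label $U_\alpha$ to each transition that reads $\alpha$. The function
$$m(q,g)=\sem{\varphi_q}(g\psi)$$
is computable by induction, and $t$ is the supremum over all runs of $\inf_nm(x_n)$.

Given rationals $-1\le a<b\le1$, run Proposition~\ref{prop:pos} on $\{m>a\}$ and Proposition~\ref{prop:neg} on $\{m\ge b\}$ in parallel. If the first halts, then $t\ge a$. If the second halts, then $t\le b$. At least one of them halts:
\begin{itemize}
\item If $t>a$, some run lies in the compact set $\{m\ge a'\}$ for an $a'>a$. This set has a lasso, so the first procedure halts.
\item If $t\le a$, then $\{m>(a+b)/2\}$ is a neighbourhood of $\{m\ge b\}$ that contains no run, so the second procedure halts.
\end{itemize}
Start with the interval $[-1,1]$, and repeatedly take for $a$ and $b$ the trisection points of the current interval. Each round removes a third of the interval and keeps $t$ inside. This computes $t$ and completes the induction. Finally, $\val(\A,\varphi)$ is approximated on a finite net of the unit sphere of $\hs_{ini}$.

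The oracle has been used only through Lemma~\ref{lem:rank}. This proves 1) and 2). For 3), answer each oracle call by the procedure of Lemma~\ref{lem:wsc}. $\Box$

\medskip
The proof also synthesizes schedules. If $\sem{\Ex\B}(\psi)>a$, the certificate of Proposition~\ref{prop:pos} gives a prefix, a finite library of gate sequences, and a computable rule for choosing the next sequence. Together they achieve margin at least $a$.

\section{Conclusion}\label{sec:con}
With any positive tolerance in the thresholds, the whole of CTL$^*$ and $\omega$-regular model checking for quantum automata reduces to one arithmetic problem, the vanishing of a determinant of angles. That problem in turn reduces to eventual reachability with a constant gap. So model checking is decidable under the weak Schanuel conjecture, and an unconditional algorithm exists exactly if \LD\ is decidable.

Both restrictions in this statement are needed. Theorem~\ref{thm:undec} shows this for the tolerance. For unitarity, recall that the supremum of the acceptance probabilities of a probabilistic automaton cannot be approximated algorithmically \cite{MHC03}. Stochastic matrices are special super-operators, so Problem~\ref{prob:mc} is unsolvable when general super-operators are allowed as actions.

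Two questions remain. Our certificates are obtained by compactness, and we have no bound on their size or on the running time. We also do not know whether values can be approximated in two-player games, where a controller and an adversary choose gates in turn.

\section*{Appendix}
\subsection*{A. Proof of Lemma~\ref{lem:ltl}}
Put $\Psi$ in negation normal form, and treat its literals $\varphi_1,\dots,\varphi_k$ as independent propositions. By the translation of LTL into automata \cite{VW94}, there is a B\"uchi automaton with states labelled by sets $S_q\subseteq\{1,\dots,k\}$ whose accepting runs spell exactly the sequences satisfying $\Psi$. The formula is monotone in its literals. So a sequence $(T_n)$ satisfies $\Psi$ if and only if some accepting run has $S_{q_n}\subseteq T_n$ for all $n$.

Let each transition read every action. Let $\varphi_q$ be the conjunction of the $\varphi_i$ with $i\in S_q$, or the atom $I$ if $S_q=\emptyset$. This defines $\B$.

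Fix a path and $s\in(-1,1)$, and put $T_n=\{i:\sem{\varphi_i}(\psi_n)>s\}$. Consider two numbers: the value of $\Psi$ on the path, and the supremum of $\inf_n\sem{\varphi_{q_n}}(\psi_n)$ over accepting runs. If either exceeds $s$, then $(T_n)$ satisfies $\Psi$. If $(T_n)$ satisfies $\Psi$, then both are at least $s$. For the first number this is the induction behind (\ref{eq:sandwich}), and for the second it follows from the construction. Since $s$ is arbitrary, the two numbers are equal. $\Box$

\subsection*{B. Proof of Lemma~\ref{lem:rank}}
We have $\log u=\mi\sum_j\theta_jP_j$, where the $\theta_j$ are angles and the spectral projections $P_j$ are algebraic. So the real coordinates of a logarithm are linear forms in angles, and those of a bracket are quadratic forms, with real algebraic coefficients. Every minor of the matrix of coordinates is therefore a homogeneous polynomial $P$ with algebraic coefficients, evaluated at a tuple $\theta$ of angles. It suffices to decide whether $P(\theta)=0$.

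For $d=2$, each logarithm is a single angle times an algebraic matrix. Each minor is then a product of angles and an algebraic number, and the test is immediate.

For general $d$, suppose first that $P\ne0$ has rational coefficients and degree $e$. We use a determinantal representation, a device that is standard in the study of matrices of logarithms (cf.\ \cite{Roy95}). By Valiant's construction \cite{Val79}, one can compute a square matrix of rational affine functions whose determinant is $P(T)$. Let $n$ be its size. Multiply all constant terms by a new variable $T_0$. The determinant becomes $T_0^nP(T/T_0)=T_0^{n-e}P(T)$. Substituting $T_0=\pi$ and $T=\theta$ gives a matrix of angles that is singular exactly when $P(\theta)=0$.

If the coefficients are algebraic, let $P^{(1)}=P,P^{(2)},\dots,P^{(r)}$ be the images of $P$ under the embeddings of its coefficient field. Their elementary symmetric functions $E_0=1,E_1,\dots,E_r$ are homogeneous polynomials with rational coefficients. So we can find the largest $k$ with $E_k(\theta)\ne0$. Exactly $k$ of the numbers $P^{(j)}(\theta)$ are nonzero. Approximate all of them until $k$ have been separated from zero. The others vanish, and this decides whether $P(\theta)=0$. $\Box$

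\end{document}
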